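\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[hmargin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bb}{\overline{b}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Optimal dense output for strong stability preserving\\ Runge--Kutta methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every strong stability preserving (SSP) Runge--Kutta method,
the largest SSP coefficient of a second-order dense output formula. It is given
by an interval covering condition and is always attained with polynomial
weights. We also find its exact worst-case value over all explicit methods with
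a given SSP coefficient $\C$: nothing is lost if $\C\le1+\sqrt2$, while for
large $\C$ the worst case is $\sqrt{\C}+1/\sqrt2+O(\C^{-1/2})$. The optimal
$s$-stage second-order methods keep their full coefficient for every $s$, and
the least polynomial degree that achieves this is of order $\sqrt s$. The
optimal $\nu^2$-stage third-order methods keep it if and only if $\nu\le4$.
Finally, we show that one earlier step value removes the known barrier to
third-order SSP dense output, and we give third-order formulae with full SSP
coefficient for the standard five- and ten-stage fourth-order methods.
\end{abstract}

\section{Motivation and goals}

A strong stability preserving (SSP) Runge--Kutta (RK) method inherits every
convex bound that the forward Euler method satisfies for $h\le h_{\rm FE}$,
provided that $h\le\C h_{\rm FE}$. The number $\C$ is its SSP coefficient
\cite{SSPbook}. When the solution is needed between the step points, one would
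like an interpolant, or \emph{dense output formula}, that respects the same
bounds at the same step size. Otherwise the step size is dictated by the
interpolant, and the benefit of a large $\C$ is lost.

This problem was posed by Ketcheson, L\'oczi, Jangabylova and Kusmanov
\cite{KLJK}. Under a differentiability assumption on the weights, they proved
that SSP dense output cannot have order three, and that order two requires a
zero row in the coefficient matrix $A$. For methods with such a row they gave a
quadratic formula of order two. It retains the coefficient $\C$ if $\C\le2$, or
if a further inequality holds \cite[Theorem~5]{KLJK}. They also showed that no
quadratic formula retains $\C$ for the optimal second-order methods with five
or more stages. They left three questions open: whether formulae of higher
degree succeed for those methods, whether $\C$ can be retained for other
methods, and whether earlier step values help. Positive dense output has since
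been developed for modified Patankar schemes \cite{Izgin}, but we know of no
later progress on these questions.

In this work we answer all three. Let $\C_2$ be the best SSP coefficient of a
method equipped with second-order dense output. We characterize $\C_2$ for
every method (Theorem~\ref{thm:criterion}), and we find the optimal lower bound
for $\C_2$ in terms of $\C$, for every value of $\C$ (Theorem~\ref{thm:sharp}).
For explicit methods, the latter result implies
\[
  \C_2\ \ge\ \min\left\{\C,\ \frac{1+\sqrt{1+2\C}}{\sqrt2}\right\}.
\]
In contrast, the coefficient of a quadratic formula never exceeds $4$. The loss
from $\C$ to a multiple of $\sqrt\C$ occurs even within a standard family of
optimal methods. The third question has a positive answer: with one earlier
step value, every explicit SSP method of order at least three has third-order
SSP dense output.

Our arguments treat the order conditions as moment conditions on the
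coefficients of a convex combination. For the methods themselves, this
viewpoint appears in the work of Ketcheson \cite{K09} and Ait-Haddou
\cite{AitHaddou} on linear problems, and in that of Weng, Yu and Zhu \cite{WYZ}
on implicit RK methods.

\subsection{An example}

The optimal explicit second-order method with $s$ stages, SSPRK$(s,2)$, has
$\C=s-1$ \cite{SpiteriRuuth,SSPbook}. It reads
\begin{equation}\label{ssps2}
  z_0=u_n,\qquad z_k=z_{k-1}+\frac{h}{s-1}f(z_{k-1})\quad(1\le k\le s),\qquad
  u_{n+1}=\frac1s u_n+\frac{s-1}{s}z_s .
\end{equation}
Take $s=5$ and $u'=-u$, for which the forward Euler method preserves
non-negativity when $h\le1$. With $h=4$ we get $z_1=\dots=z_5=0$ and
$u_{n+1}=u_n/5$. The quadratic formula of \cite{KLJK} gives
$u_{n+\theta}=(1-4\theta+\frac{16}{5}\theta^2)u_n$, which equals $-u_n/4$ at
$\theta=5/8$.

Now replace $z_s$ in the last equation of \eqref{ssps2} by the B\'ezier curve
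with control points $z_0,\dots,z_s$:
\begin{equation}\label{bezier}
  u_{n+\theta}=\frac1s u_n+\frac{s-1}{s}\sum_{k=0}^s\binom sk
  \theta^k(1-\theta)^{s-k}z_k .
\end{equation}
This is a convex combination of the $z_k$, so it is SSP with coefficient $s-1$.
In the example it gives $(\frac15+\frac45(1-\theta)^5)u_n$. We will see that it
is second-order accurate for every $s$.

\subsection{Outline}

Section~\ref{sec:background} fixes the notation and recasts second-order dense
output as a problem in the plane. Section~\ref{sec:bounds} contains the
characterization of $\C_2$ and the sharp bound. In
Section~\ref{sec:construction} we treat the standard optimal methods and
construct third-order formulae. The Appendix collects some formulae of low
degree.

\section{Background on SSP methods and dense output}\label{sec:background}

\subsection{Methods, dense output and SSP coefficients}

For the problem $u'=f(u)$, an RK method $(A,b)$ with dense output $\bb$ computes
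\[
  y_i=u_n+h\sum_{j=1}^s a_{i,j}f(y_j),\quad
  u_{n+1}=u_n+h\sum_{j=1}^s b_jf(y_j),\quad
  u_{n+\theta}=u_n+h\sum_{j=1}^s\bb_j(\theta)f(y_j).
\]
Here $u_{n+\theta}$ approximates $u(t_n+\theta h)$ for $0\le\theta\le1$. We
impose no regularity on the functions $\bb_j$. Let $\ee=(1,\dots,1)^\top$ and
$c=A\ee$. The dense output has order two if
\begin{equation}\label{oc}
  \bb(\theta)^\top\ee=\theta,\qquad \bb(\theta)^\top c=\theta^2/2
  \qquad(0\le\theta\le1).
\end{equation}
Order three requires, among other conditions,
$\sum_j\bb_j(\theta)c_j^2=\theta^3/3$. Dense output of order $p-1$ suffices to
retain the convergence rate of a method of order $p$ \cite[Section~II.6]{HNW}.

Let $r>0$, with $I+rA$ invertible. For any $w\in\Real^s$ we have
\begin{equation}\label{shuosher}
  u_n+h\sum_{j=1}^s w_jf(y_j)=\beta_0u_n+\sum_{j=1}^s\beta_j
  \Big(y_j+\frac hr f(y_j)\Big),
\end{equation}
where $(\beta_1,\dots,\beta_s)=rw^\top(I+rA)^{-1}$ and
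$\beta_0=1-\sum_{j\ge1}\beta_j$. We call $w$ \emph{$r$-admissible} if
$\beta_0,\dots,\beta_s\ge0$. The SSP coefficient $\C=\C(A,b)$ is the supremum of
those $r$ for which $b$ and all rows of $A$ are $r$-admissible.

Throughout, the method has order at least two and $\C>0$. It is then known
\cite{Kraaijevanger,SSPbook} that $\C<\infty$, that $A\ge0$, and that $b$ and
the rows of $A$ are $r$-admissible for every $r\in(0,\C]$. If $0<r'<r\le\C$,
then any $r$-admissible vector is also $r'$-admissible. This follows from the
expansion $(I+r'A)^{-1}=(I+rA)^{-1}\sum_{k\ge0}(1-r'/r)^kP^k$, in which
$P=rA(I+rA)^{-1}$ is substochastic.

As in \cite{KLJK}, the SSP coefficient $\C(A,b,\bb)$ of the method with its
dense output is the largest $r\le\C$ for which every $\bb(\theta)$ is
$r$-admissible, and is $0$ if there is no such $r$. Our main object is
\[
  \C_2:=\sup\{\C(A,b,\bb):\ \bb\text{ satisfies \eqref{oc}}\}.
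\]

\subsection{A picture in the plane}

To the value \eqref{shuosher} we attach the point
$(\xi,\eta)=(\C\,w^\top\ee,\ 2\C^2w^\top c)$ and the \emph{defect}
$\delta=\eta-\xi^2$. Thus $u_n$ has the point $O=(0,0)$, the value $u_{n+1}$ has
the point $X=(\C,\C^2)$, and stage $j$ has
\[
  Y_j=(\xi_j,\eta_j)=\big(\C c_j,\ 2\C^2(Ac)_j\big),\qquad
  \delta_j=\eta_j-\xi_j^2 .
\]
Conditions \eqref{oc} say that the point of $u_{n+\theta}$ is
$\Gamma(x):=(x,x^2)$, where $x=\C\theta$.

Write $r=\C/L$ with $L\ge1$. An Euler step of size $h/r$ acts on points by the
invertible affine map
\[
  T_L(\xi,\eta)=(\xi+L,\ \eta+2L\xi).
\]
The map $T:=T_1$ raises $\xi$ by $1$ and lowers $\delta$ by $1$. The SSP
property of the method at $r=\C$ gives
\begin{equation}\label{hull}
  X,\,Y_1,\dots,Y_s\ \in\ \conv\{O,\,TY_1,\dots,TY_s\}.
\end{equation}
For an explicit method, the representation of $Y_i$ uses only those $TY_j$ with
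$j<i$.

\section{Sharp restrictions on SSP dense output}\label{sec:bounds}

\subsection{The best coefficient for a given method}

For $L\ge1$ and $t\in\Real$, define the affine function
\begin{equation}\label{G}
  G_t(\xi,\eta):=\eta-2t\xi+t^2-L^2=(t-\xi)^2+\delta-L^2 .
\end{equation}
Stage $j$ determines the set $J_j:=\{t:G_t(Y_j)\le0\}$. This is the closed
interval with center $\xi_j$ and radius $\sqrt{L^2-\delta_j}$, and it is empty
if $\delta_j>L^2$.

\begin{theorem}\label{thm:criterion}
Let an RK method of order at least two be given, with $\C>0$, and let $L\ge1$.
The following statements are equivalent.
\begin{enumerate}
\item There is a second-order dense output with $\C(A,b,\bb)\ge\C/L$.
\item The intervals $J_1,\dots,J_s$ cover $[-L,\ \C-L]$.
\item There is a second-order dense output with $\C(A,b,\bb)\ge\C/L$ whose
weights are polynomials satisfying $\bb(0)=0$ and $\bb(1)=b$.
\end{enumerate}
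In particular, $\C_2=\C/L$ for the least $L\ge1$ satisfying Statement~2, and
$\C_2=0$ if there is no such $L$.
\end{theorem}

\begin{proof}
Put $Z_0=O$, $Z_j=T_LY_j$ for $j\ge1$, and $K=\conv\{Z_0,\dots,Z_s\}$. By
\eqref{shuosher}, Statement~1 says that $\Gamma(x)\in K$ for $0\le x\le\C$. Note
that $K$ always contains $\Gamma(0)=O$ and $\Gamma(\C)=X$. The affine function
$\ell_x(\xi,\eta)=\eta-2x\xi+x^2$ satisfies
\[
  \ell_x(\Gamma(x'))=(x'-x)^2,\qquad \ell_x(Z_j)=G_{x-L}(Y_j)\quad(j\ge1).
\]

\emph{1 implies 2.} For $0<x\le\C$ we have $\ell_x(\Gamma(x))=0$ and
$\ell_x(Z_0)>0$. Hence $\ell_x(Z_j)\le0$ for some $j\ge1$, that is,
$x-L\in J_j$. The case $x=0$ follows because the $J_j$ are closed.

\emph{2 implies 1.} Otherwise some affine function $\ell$ is non-negative on
$K$ and negative at a point of the arc $\Gamma([0,\C])$. The polynomial
$\ell\circ\Gamma$ has degree at most two and is non-negative at $0$ and $\C$.
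After positive scaling, it therefore equals $(\,\cdot-x)^2-\varepsilon$ for some
$x\in(0,\C)$ and $\varepsilon>0$. Then $\ell=\ell_x-\varepsilon$, so
$G_{x-L}(Y_j)\ge\varepsilon$ for all $j$. This contradicts Statement~2.

\emph{1 implies 3.} Define $V:\Real^{s+1}\to\Real^3$ by
$V\beta=\sum_j\beta_j(1,Z_j)$, and put $\gamma(x)=(1,x,x^2)$. Since $K$ contains
the arc, it is two-dimensional, and $V$ has a linear right inverse $R$. Let
$\beta^*\ge0$ be the coefficient vector of $u_{n+1}$ in \eqref{shuosher}. We
seek a polynomial vector $\beta(x)\ge0$ on $[0,\C]$ with $V\beta=\gamma$ and
$\beta(\C)=\beta^*$.

Divide $K$ into triangles with common apex $X$, whose bases are the edges of
$K$ not containing $X$. Set $\sigma(1,X)=\beta^*$. At every other vertex $Z_j$
of $K$, let $\sigma(1,Z_j)$ be the $j$th unit vector, choosing one index if
several points coincide. Extend $\sigma$ linearly to the cone over each
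triangle. The result is continuous and non-negative on the cone $\widehat K$
over $K$, and $V\sigma$ is the identity there.

Let $S$ be the finite set consisting of $0$, $\C$, and all $x\in(0,\C)$ with
$\Gamma(x)\in\partial K$. Put $p(x)=\prod_{\zeta\in S}(x-\zeta)^2$. Each affine
function $\ell\ge0$ defining an edge of $K$ gives a non-zero polynomial
$\ell\circ\Gamma$ of degree at most two, whose zeros in $[0,\C]$ belong to $S$.
It is therefore bounded below on $[0,\C]$ by a positive multiple of $p$.
Consequently, for small $\varepsilon>0$,
\[
  \widetilde\gamma:=\gamma-\varepsilon p\,V\mathbf 1\in\widehat K
  \quad\text{on }[0,\C],
\]
where $\mathbf 1\in\Real^{s+1}$ is the vector of ones. The function
$g=\sigma\circ\widetilde\gamma$ is continuous, non-negative and piecewise
polynomial with finitely many pieces.

We claim that $g$ is polynomial near each $\zeta\in S$, relative to $[0,\C]$.
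This is clear at the endpoints. At an interior $\zeta$, the only supporting
line of $K$ at $\Gamma(\zeta)$ is the tangent to the parabola, and this line
misses $X$. So $\Gamma(\zeta)$ is interior to the base of one triangle, and
$\widetilde\gamma$ stays in the corresponding cone near $\zeta$. This proves the
claim.

The function $g-R\widetilde\gamma$ takes values in $\ker V$. By Hermite
interpolation at $S$ we can write $g-R\widetilde\gamma=Q+pF$, where $Q$ is a
polynomial, $F$ is continuous, and both take values in $\ker V$. Choose a
polynomial $\widetilde F$ with values in $\ker V$ and
$\|\widetilde F-F\|_\infty\le\varepsilon$. Then
\[
  \beta:=R\widetilde\gamma+Q+p\widetilde F+\varepsilon p\mathbf 1
        =g+p\,(\widetilde F-F+\varepsilon\mathbf 1)
\]
is a non-negative polynomial with $V\beta=\gamma$ and
$\beta(\C)=g(\C)=\beta^*$. Moreover $\beta_j(0)=0$ for $j\ge1$, because these
$Z_j$ have positive first coordinate. The weights obtained from
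\eqref{shuosher} satisfy Statement~3.

Statement~3 trivially implies Statement~1. The last assertion holds because
Statement~2 is a closed condition on $L$.
\end{proof}

The point $t=-L$ lies in $J_j$ exactly when $\eta_j+2L\xi_j\le0$, that is, when
row $j$ of $A$ vanishes. So the zero row found in \cite[Theorem~2]{KLJK} is
necessary without any smoothness assumption.

\subsection{The worst case over all methods}

The sharp bound involves the continuous increasing function
\[
  \chi(\lambda):=\lfloor\lambda\rfloor+\sqrt{\lambda-\lfloor\lambda\rfloor},
  \qquad \lambda\le\chi(\lambda)\le\lambda+\tfrac14 .
\]
It enters through the following covering property.

\begin{lemma}\label{lem:chi}
Let $L\ge1$, and put $I_k=\{y:(y-k)^2+k\le L^2\}$ for integers $k\ge1$. The sets
$I_1,\dots,I_{\lfloor L^2\rfloor}$ cover $[1,\chi(L^2)]$, and no $I_k$ contains
a point larger than $\chi(L^2)$.
\end{lemma}

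\begin{proof}
Let $m=\lfloor L^2\rfloor$. Then $I_k\supset[k,k+1]$ for $k<m$, and
$I_m\supset[m,\chi(L^2)]$. For $k>m$ the set $I_k$ is empty. For $k\le m$ its
right endpoint is $k+\sqrt{L^2-k}\le k+(m-k)+\sqrt{L^2-m}=\chi(L^2)$.
\end{proof}

For $\kappa\in\{1,\sqrt2\}$ we define
\[
  \Lambda_\kappa(\C):=\min\{L\ge1:\ \kappa L+\chi(L^2)\ge\C\}.
\]

\begin{theorem}\label{thm:sharp}
Consider either the class of explicit RK methods, with $\kappa=\sqrt2$, or the
class of all RK methods whose matrix $A$ has a zero row, with $\kappa=1$.
\begin{enumerate}
\item Every method in the class with order at least two and SSP coefficient
$\C>0$ satisfies
\[
  \C_2\ge\C/\Lambda_\kappa(\C).
\]
In particular, $\C_2=\C$ whenever $\C\le1+\kappa$.
\item This bound is optimal for every $\C>1+\kappa$: if
$1\le L<\Lambda_\kappa(\C)$, then some method in the class has order at least
two, SSP coefficient exactly $\C$, and $\C_2<\C/L$.
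\end{enumerate}
\end{theorem}

\begin{proof}
We write $X_k:=T^{-k}X$. This point has $\xi=\C-k$ and $\delta=k$, so
\begin{equation}\label{GXk}
  G_t(X_k)=(\C-t-k)^2+k-L^2 .
\end{equation}

\emph{Proof of Statement 1.} Suppose that the covering condition fails for some
$L\ge1$. By Theorem~\ref{thm:criterion}, it is enough to deduce that
$\C>\kappa L+\chi(L^2)$. There is a $t\in[-L,\C-L]$ with $G_t(Y_j)>0$ for all
$j$. One of the stage points is $O$, so $t^2>L^2$, and hence $t>L$.

It follows that $G_t(T^{-i}O)=(t+i)^2+i-L^2>0$ for all $i\ge1$. Thus $G_t$ is
positive on the set
\[
  \conv\big(\{Y_1,\dots,Y_s\}\cup\{T^{-i}O:i\ge1\}\big).
\]
By \eqref{hull}, this set contains $X_1$ and is mapped into itself by $T^{-1}$.
Therefore $G_t(X_k)>0$ for all $k\ge1$. Since $\C-t\ge L\ge1$, formula
\eqref{GXk} and Lemma~\ref{lem:chi} give
\[
  \C-t>\chi(L^2).
\]
Together with $t>L$, this settles the case $\kappa=1$.

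For an explicit method we show that $t>\sqrt2L$. The linear function
$H(\xi,\eta)=\eta-t\xi$ satisfies the identity
\[
  t\,(H\circ T)=(t+2)H-2G_t+t^2-2L^2 .
\]
If $t^2\le2L^2$, then $H(Y_j)\le0$ implies $H(TY_j)\le0$. Since $H(O)=0$,
induction over the stages using \eqref{hull} gives $H(Y_j)\le0$ for all $j$, and
then $H(X)\le0$. But $H(X)=\C(\C-t)>0$. This contradiction proves Statement~1.

\emph{Proof of Statement 2.} We have $\C>\kappa L+\chi(L^2)$, so we can fix $t$
with
\[
  \kappa L<t<\C-\chi(L^2).
\]
Then $t\in[-L,\C-L]$ and $G_t(O)>0$. Also $G_t(X_k)>0$ for all $k\ge1$, by
\eqref{GXk} and Lemma~\ref{lem:chi}. We will build a method, with $y_1=u_n$, all
of whose stage points satisfy $G_t>0$. Theorem~\ref{thm:criterion} then gives
$\C_2<\C/L$.

Let $m=\lceil\C\rceil-1\ge2$ and $\xi_*=\C-m\in(0,1]$. Then
\[
  X_m=\xi_*\,(1,2\alpha),\qquad 2\alpha:=\xi_*+m/\xi_*\ge\C .
\]
The first task is to reach a value $v$ whose point is $\xi(1,2\alpha)$ with
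$\xi\ge1$. We must use only stages with $G_t>0$, and only convex combinations of
$u_n$ and Euler steps of size $h/\C$.

$\bullet$ For $\kappa=1$, take $0<\varepsilon<1$ and
\[
  v=y_2=u_n+\frac h\C\big(\varepsilon f(y_1)+\alpha f(y_2)\big).
\]
This is a convex combination of $u_n$ and the Euler steps from $y_1$ and $y_2$,
with weights proportional to $1-\varepsilon$, $\varepsilon$ and $\alpha$. Its
point is $Y_2=(\alpha+\varepsilon)(1,2\alpha)$. Since $\alpha\ge\C/2>L\ge1$, we
have
\[
  G_t(Y_2)\to\alpha^2+(\alpha-t)^2-L^2>0\qquad(\varepsilon\to0).
\]
So a small $\varepsilon$ will do.

$\bullet$ For $\kappa=\sqrt2$, take an integer $N\ge2\alpha$, put
$\lambda=2\alpha/N\le1$, and let
\[
  W_i=\frac{(i+1)\lambda}{2-\lambda}\,(1,\ i\lambda)\qquad(-1\le i\le N-1).
\]
Then $W_{-1}=O$, and
\[
  TW_i=\frac{i\lambda+2}{2-\lambda}\,\big(1,\ (i+1)\lambda\big),\qquad
  W_{i+1}=p_i\,TW_i,\qquad p_i=\frac{(i+2)\lambda}{i\lambda+2}\in(0,1].
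\]
Hence the $W_i$ are the points of successive explicit stages. Each of these is a
convex combination of $u_n$ and the Euler step from the preceding stage. Let $v$
be the Euler step from the last one. Its point $TW_{N-1}$ has the required
form. Moreover,
\[
  G_t(W_i)=t^2-L^2-\frac{(i\lambda+\lambda)(2t-i\lambda)}{2-\lambda}
  \ge t^2-L^2-\frac{(t+\lambda/2)^2}{2-\lambda}.
\]
The right-hand side tends to $t^2/2-L^2>0$ as $N\to\infty$, so a large $N$ will
do.

In both cases, a convex combination of $u_n$ and $v$ has the point $X_m$. Take
it as the next stage, and complete the method with $m$ Euler steps of size
$h/\C$. The remaining stage points are $X_{m-1},\dots,X_1$. The result $u_{n+1}$
has the point $X$, so the method has order at least two.

By construction, its SSP coefficient is at least $\C$. The last two Euler steps
give $b_{s-1}=b_s=a_{s,s-1}=1/\C$. Hence component $s-1$ of $b^\top(I+rA)^{-1}$
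equals $(\C-r)/\C^2$, which is negative for $r>\C$. The SSP coefficient is
therefore exactly $\C$.
\end{proof}

\begin{remark}
From $\lambda\le\chi(\lambda)\le\lambda+\frac14$ we obtain
\[
  \frac{\C}{\Lambda_\kappa(\C)}\ge
  \min\left\{\C,\ \frac{\kappa+\sqrt{\kappa^2+4\C}}2\right\},\qquad
  \frac{\C}{\Lambda_\kappa(\C)}=\sqrt\C+\frac\kappa2+O(\C^{-1/2}).
\]
The threshold $\C\le2$ of \cite[Theorem~5]{KLJK} is thus best possible when
implicit methods are allowed. For explicit methods the exact threshold is
$1+\sqrt2$.
\end{remark}

\subsection{Limits on degree and order}

The first statement below explains why quadratic weights are not enough. The
second is the order barrier of \cite[Theorem~3]{KLJK}, freed of its smoothness
hypothesis and localized in $\theta$.

\begin{proposition}\label{prop:limits}
Let $r=\C(A,b,\bb)>0$.
\begin{enumerate}
\item If $\bb$ has order two and consists of polynomials of degree at most $D$,
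then $r\le D^2$.
\item Let $c_{\min}$ be the smallest positive abscissa. The third-order
conditions fail at every $\theta\in(0,1]$ with $\theta<\frac32c_{\min}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta_j(\theta)\ge0$ be the coefficients in \eqref{shuosher}, and let
$L=\C/r$. From $\sum_{j\ge1}\beta_j(\eta_j+2L\xi_j)=\C^2\theta^2$ we get
$\beta_j=O(\theta^2)$ whenever $\xi_j>0$. Hence
\[
  \C\theta=\sum_{j\ge1}\beta_j(\xi_j+L)=L(1-\beta_0)+O(\theta^2),
\]
and so $\beta_0'(0)=-r$. Since $0\le\beta_0\le1$ on $[0,1]$, Markov's inequality
for the derivative of a polynomial gives $r\le D^2$.

For the second statement, $\bb^\top=(\beta_1,\dots,\beta_s)(A+I/r)\ge0$. Thus
$\sum_j\bb_jc_j^2\ge c_{\min}\sum_j\bb_jc_j$, and the order conditions force
$\theta^3/3\ge c_{\min}\theta^2/2$.
\end{proof}

\section{Formulae for optimal explicit methods}\label{sec:construction}

In this section we write $z_0=u_n$ and $z_j=y_j+(h/\C)f(y_j)$. The result of $k$
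consecutive Euler steps from $u_n$ has the point $T^kO=(k,k(k-1))$, with defect
$-k$.

\subsection{Second-order methods}

For the method \eqref{ssps2}, a convex combination $\sum_k\beta_kz_k$ has order
two exactly when
\begin{equation}\label{moments}
  \sum_{k=0}^s k\beta_k=x,\qquad \sum_{k=0}^s k(k-1)\beta_k=x^2,\qquad
  x=(s-1)\theta .
\end{equation}
To find solutions of low degree we need a well-localized positive polynomial
operator. The idea of obtaining one from a signed combination of
Bernstein--Durrmeyer operators is due to Gavrea \cite{Gavrea}. We include a
proof because we also need the fourth moment.

\begin{lemma}\label{lem:operator}
There is a constant $M\ge1$ with the following property. For each integer
$N\ge1$ there is a positive linear operator $\mathcal H$, from $C[0,1]$ to the
polynomials of degree at most $6N-4$, that reproduces affine functions and whose
moments $\mu_k(\theta)=\mathcal H[(\,\cdot-\theta)^k](\theta)$ satisfy
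\[
  \mu_2(\theta)\le M\,\frac{\theta}{N^2},\qquad
  \mu_4(\theta)\le M\Big(\frac{\theta^2}{N^4}+\frac{\theta}{N^6}\Big)
  \qquad(0\le\theta\le1).
\]
\end{lemma}

\begin{proof}
Let $p_{m,k}(\theta)=\binom mk\theta^k(1-\theta)^{m-k}$ and
$\Theta=\theta(1-\theta)$. The genuine Bernstein--Durrmeyer operators
\[
  U_mg(\theta)=(1-\theta)^mg(0)+\theta^mg(1)
  +(m-1)\sum_{k=1}^{m-1}p_{m,k}(\theta)\int_0^1p_{m-2,k-1}(t)g(t)\,dt
\]
reproduce affine functions. Their second and fourth central moments are
\cite{GonskaPaltanea}
\[
  \frac{2\Theta}{m+1}\qquad\text{and}\qquad
  \frac{12(m-7)\Theta^2+24\Theta}{(m+1)(m+2)(m+3)} .
\]
Define a polynomial $W(z)=\sum_{m=2}^{6N-4}a_mz^m$ by
\[
  W''(\cos^2\psi)=a\left(\frac{\sin N\psi}{\sin\psi}\right)^{12},
\]
where $a>0$ is chosen so that $W(1)=1$. Then $\mathcal H:=\sum_ma_mU_m$
reproduces affine functions.

To prove positivity, let $q=m-2$, $\rho_1=\theta t$ and
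$\rho_2=(1-\theta)(1-t)$. Put $\zeta=|\sqrt{\rho_1}+\sqrt{\rho_2}\,e^{i\phi}|^2$,
which lies in $[0,1]$ by the Cauchy--Schwarz inequality. Expanding $\zeta^q$ in
a Fourier series, and using $2\sin^2\phi=1-\cos2\phi$, gives
\begin{align*}
  \frac2\pi\int_0^\pi\zeta^q\sin^2\phi\,d\phi
  &=\sum_{j=0}^q\left[\binom qj^2-\binom q{j-1}\binom q{j+1}\right]
     \rho_1^j\rho_2^{q-j}\\
  &=\frac1m\sum_{j=0}^q\binom m{j+1}\binom qj\rho_1^j\rho_2^{q-j}.
\end{align*}
Hence the integral kernel of $\mathcal H$ equals
$\frac2\pi\Theta\int_0^\pi W''(\zeta)\sin^2\phi\,d\phi\ge0$. The weights of
$g(0)$ and $g(1)$ are $W(1-\theta)\ge0$ and $W(\theta)\ge0$.

For the moments, put
\[
  E_k:=\sum_m\frac{a_m}{(m+1)\cdots(m+k)}
  =\frac1{(k+1)!}\int_0^1v^{k+1}W''(1-v)\,dv\ \ge0 ,
\]
so that $E_0=1$. We have $W''(1-v)\le a\min\{N^{12},v^{-6}\}$ on $(0,1]$, and
$W''(1-v)\ge a(2N/\pi)^{12}$ for $v\le N^{-2}$. The lower bound and $E_0=1$ give
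$a=O(N^{-8})$. The upper bound then gives $E_k=O(N^{-2k})$ for $k=1,2,3$.
Finally, $\mu_2=2\Theta E_1$ and $\mu_4=12\Theta^2(E_2-10E_3)+24\Theta E_3$.
\end{proof}

The next theorem answers the question raised in \cite[Remark~1]{KLJK}.

\begin{theorem}\label{thm:ssps2}
For every $s\ge2$, formula \eqref{bezier} is a second-order dense output for
{\rm SSPRK}$(s,2)$ with SSP coefficient $s-1$. The least degree $D(s)$ of
polynomial weights with these two properties satisfies
\[
  \sqrt{s-1}\le D(s)\le M'\sqrt s ,
\]
where $M'$ is an absolute constant.
\end{theorem}

\begin{proof}
The first two factorial moments of the binomial distribution are $s\theta$ and
$s(s-1)\theta^2$. Multiplying by $(s-1)/s$ gives \eqref{moments}, which proves
the first assertion. The lower bound on $D(s)$ is
Proposition~\ref{prop:limits}.

For the upper bound, let $\C=s-1$, and take $\mathcal H$ from
Lemma~\ref{lem:operator} with $N=\lceil\sqrt{52M\C}\,\rceil$. Let
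$\phi_0,\dots,\phi_\C$ be the piecewise linear hat functions on the nodes
$j/\C$, and put $\pi_j=\mathcal H\phi_j\ge0$. Then $\sum_j\pi_j=1$ and
$\sum_jj\pi_j=x$. Hence the polynomials
\[
  \beta_{j+1}=\frac{x\,\pi_j}{j+1}\quad(0\le j\le\C),\qquad
  \beta_0=1-\sum_{k\ge1}\beta_k
\]
satisfy \eqref{moments} and have degree at most $6N-3$. It remains to prove that
$\beta_0\ge0$.

If $\C t=j+\tau$ with $0\le\tau\le1$, then
\[
  \sum_i\frac{\phi_i(t)}{i+1}=\frac{j+2-\tau}{(j+1)(j+2)}\le\frac1{\C t+1/2},
\]
because $(j+2-\tau)(j+\tau+\frac12)\le(j+\frac54)^2\le(j+1)(j+2)$. Fix $\theta$,
and set $d=x+\frac12$ and $y=\C(t-\theta)/d$. Then $\C t+\frac12=d(1+y)$, so
$1+y\ge1/(2d)$. Treating the cases $y\ge-\frac12$ and $y<-\frac12$ separately,
we find
\[
  \frac1{1+y}=1-y+\frac{y^2}{1+y}\le1-y+2y^2+8d\,y^4 .
\]
With $\varepsilon=\C/N^2\le1/(52M)$, Lemma~\ref{lem:operator} gives
\[
  \mathcal H[2y^2+8d\,y^4](\theta)
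  \le\frac{2M\varepsilon x}{d^2}+\frac{8M(\varepsilon^2x^2+\varepsilon^3x)}{d^3}
  \le\frac{26M\varepsilon}{d}\le\frac1{2d}.
\]
Since $\mathcal H[y](\theta)=0$, we conclude that
\[
  1-\beta_0\le\frac xd\Big(1+\frac1{2d}\Big)=1-\frac1{4d^2}<1 .\qedhere
\]
\end{proof}

\subsection{Third- and fourth-order methods}

We next consider two constructions of Ketcheson \cite{K08}. In both, $y_1=u_n$
and $y_{j+1}=z_j$, with the following exceptions.
\begin{itemize}
\item SSPRK$(\nu^2,3)$, for $\nu\ge2$, has $s=\nu^2$ and $\C=\nu^2-\nu$. With
$q=\nu(\nu+1)/2$,
\[
  y_{q+1}=\frac{\nu}{2\nu-1}\,z_{q-2\nu+1}+\frac{\nu-1}{2\nu-1}\,z_q,\qquad
  u_{n+1}=z_s .
\]
\item SSPRK$(10,4)$ has $s=10$ and $\C=6$, with
\[
  y_6=\tfrac35z_0+\tfrac25z_5,\qquad
  u_{n+1}=\tfrac1{25}z_0+\tfrac9{25}z_5+\tfrac35z_{10}.
\]
\end{itemize}

\begin{theorem}\label{thm:higher}
The method {\rm SSPRK}$(10,4)$ has $\C_2=\C=6$. The method
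{\rm SSPRK}$(\nu^2,3)$ has $\C_2=\C/L$, where $L$ is the least number $L\ge1$
with
\begin{equation}\label{nu}
  \sqrt{L^2+q-1}+\chi(L^2)\ge\frac{(\nu-1)(\nu-2)}2 .
\end{equation}
Thus $\C_2=\C$ if and only if $\nu\le4$. For $\nu=5$ we have $\C=20$ and
$\C_2=10\sqrt2$, and $\C_2\sim\sqrt{2\C}$ as $\nu\to\infty$.
\end{theorem}

\begin{proof}
The stages with points $O,TO,\dots,T^{k}O$ give intervals whose union is
$[-L,\ k+\sqrt{L^2+k}\,]$. For SSPRK$(10,4)$ we can take $k=4$ and $L=1$, and
this covers $[-1,5]$.

For SSPRK$(\nu^2,3)$, the first $q$ stages cover exactly
$[-L,\ q-1+\sqrt{L^2+q-1}\,]$. The other stages lead to $u_{n+1}$ by consecutive
Euler steps, so their points are $X_k$ for $1\le k\le\nu(\nu-1)/2$. By
\eqref{GXk} and Lemma~\ref{lem:chi}, their intervals contain no point below
$\C-\chi(L^2)$. They cover $[\C-\chi(L^2),\ \C-1]$ provided that
$\lfloor L^2\rfloor\le\nu(\nu-1)/2$.

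Since $\C-q+1=(\nu-1)(\nu-2)/2$, inequality \eqref{nu} says that there is no gap
between the two groups. It is therefore necessary for the covering condition.
Its least solution has either $L=1$ or $L^2\le(\nu-1)(\nu-2)/2$. So the proviso
holds for that solution, and the covering condition is satisfied.

For $L=1$, inequality \eqref{nu} reads $\sqrt q\ge\nu(\nu-3)/2$, which holds
exactly for $\nu\le4$. For $\nu=5$ there is equality in \eqref{nu} at $L^2=2$.
As $\nu\to\infty$, the least solution satisfies $L^2\sim\nu^2/2$.
\end{proof}

In particular, the square-root growth in Theorem~\ref{thm:sharp} cannot be
improved by restricting to third-order methods.

\subsection{Third-order dense output from earlier steps}

To pass the barrier in Proposition~\ref{prop:limits} we now admit values from
earlier steps, as proposed in \cite[Section~5]{KLJK}. A formula has SSP
coefficient $r\le\C$ if, whenever all steps are at most $rh_{\rm FE}$, it is a
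convex combination of computed values and of Euler steps from them of size at
most $h_{\rm FE}$. As for multistep methods, such a formula preserves every
convex set that is invariant under the forward Euler method, and it bounds
$\|u_{n+\theta}\|$ by the norm of the oldest step value used. Order three means
an error of $O(h^4)$ relative to the exact solution through $u_n$.

Our first formula is a cubic Hermite interpolant. It is SSP for the same reason
as the variable step-size multistep methods of \cite{HKLN}: the old value enters
with a positive weight.

\begin{theorem}\label{thm:hermite}
Let an explicit RK method of order at least three be given, with $\C>0$. Let
$u_-$ be the step value at time $t_n-\omega h$, where $\omega>1/2$ is fixed.
Then
\begin{multline}\label{hermite}
  u_{n+\theta}=\frac{\theta^2(1-\theta)}{\omega^2(1+\omega)}\,u_-
  +\frac{\theta^2(\theta+\omega)}{1+\omega}\,u_{n+1}\\
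  +\frac{(1-\theta)(\theta+\omega)}{\omega}
   \left[\Big(1+\theta-\frac\theta\omega\Big)u_n+\theta hf(u_n)\right]
\end{multline}
has order three and SSP coefficient $\min\{\C,\,2-1/\omega\}$.

Conversely, let $r>2-1/\omega$. No convex combination of the values $u_m$ and
$u_m+(h/r)f(u_m)$, with $t_n-\omega h\le t_m\le t_{n+1}$, has order three for
all $\theta\in[0,1]$.
\end{theorem}

\begin{proof}
Formula \eqref{hermite} is the cubic that takes the values $u_-,u_n,u_{n+1}$ at
$\theta=-\omega,0,1$ and has slope $hf(u_n)$ at $\theta=0$. These data are
accurate to $O(h^4)$, so it has order three. All its coefficients are
non-negative, and those of $u_-$, $u_n$ and $u_{n+1}$ sum to one. The bracket is
a positive multiple of an Euler step of size
\[
  \frac{\theta h}{1+\theta-\theta/\omega}\le\frac{h}{2-1/\omega}.
\]

For the converse, choose $\theta_0\in(0,1)$ with $1+1/\theta_0-1/\omega<r$, and
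put $p(\tau)=(\tau+\omega)(\tau-\theta_0)(\tau-1)$. On $(-\omega,0]$ we have
$p>0$ and $p'/p\ge1/\omega-1/\theta_0-1>-r$. At $\tau=-\omega$ and $\tau=1$ we
have $p=0$ and $p'>0$. Hence $p$ and $p+p'/r$ are non-negative at every step
point that may be used. A third-order formula is exact for the quadrature
problem with solution $p$, as are the step values. It would therefore give
$p(\theta)\ge0$ on $[0,1]$, which is false for $\theta_0<\theta<1$.
\end{proof}

With constant step size, $u_-=u_{n-1}$ gives the full coefficient $\C=1$ for
SSPRK$(3,3)$. For the five-stage fourth-order method of \cite{SpiteriRuuth},
which has $\C\approx1.508<5/3$, the choice $u_-=u_{n-3}$ gives the full
coefficient.

For SSPRK$(10,4)$, the converse in Theorem~\ref{thm:hermite} shows that the
stages must be used. Let $z^-$ denote the value $z_{10}$ of the preceding step,
and define
\begin{align*}
  d_0&=z_0,\qquad d_1=z_1,\\
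  d_2&=\tfrac1{6000}\big(41z_0+105z_1+1266z_2+2916z_3+1669z^-+3u_{n-3}\big),\\
  d_3&=\tfrac1{3600}\big(1957z_3+44z_4+1044z_7+315z_8+238z^-+2u_{n-3}\big),\\
  d_4&=\tfrac1{4320}\big(2013z_3+431z_4+386z_7+1455z_8+32z^-+3u_{n-3}\big),\\
  d_5&=\tfrac1{19200}\big(6853z_4+1290z_5+1864z_7+6684z_8+2501z_9+8u_{n-3}\big),\\
  d_6&=\tfrac1{50}\big(2z_0+18z_5+25z_9+5z_{10}\big),\qquad d_7=u_{n+1}.
\end{align*}

\begin{theorem}\label{thm:104}
Let $B_0,\dots,B_7$ be the normalized cubic B-splines on the knots
\[
  0,\ 0,\ 0,\ 0,\ 3,\ \tfrac72,\ \tfrac72,\ \tfrac92,\ 6,\ 6,\ 6,\ 6 .
\]
For {\rm SSPRK}$(10,4)$ with constant step size and $n\ge3$, the formula
$u_{n+\theta}=\sum_{i=0}^7B_i(6\theta)\,d_i$ has order three and SSP coefficient
$6$.
\end{theorem}

\begin{proof}
Each $d_i$ is a convex combination, and the $B_i$ form a non-negative partition
of unity on $[0,6]$. This gives the SSP property.

For the order, put $\tau=h/6$ and expand each value about $u_n$ as
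\[
  u_n+M_1\tau f+M_2\frac{\tau^2}2f'f+M_3\frac{\tau^3}6f'f'f
  +M_4\frac{\tau^3}6f''(f,f)+O(h^4).
\]
The exact solution at $t_n+x\tau$ has coordinates
$(M_1,M_2,M_3,M_4)=(x,x^2,x^3,x^3)$. An Euler step of size $\tau$ adds
$(1,\,2M_1,\,3M_2,\,3M_1^2)$ to the coordinates. This yields the following
values.
\begin{center}\small
\begin{tabular}{c|rrrrrrrrrrrr}
\toprule
 &$z_1$&$z_2$&$z_3$&$z_4$&$z_5$&$z_6$&$z_7$&$z_8$&$z_9$&$z_{10}$&$z^-$&$u_{n-3}$\\
\midrule
$M_1$&1&2&3&4&5&3&4&5&6&7&1&$-18$\\
$M_2$&0&2&6&12&20&12&18&26&36&48&0&324\\
$M_3$&0&0&6&24&60&48&84&138&216&324&0&$-5832$\\
$M_4$&0&3&15&42&90&48&75&123&198&306&$-18$&$-5832$\\
\bottomrule
\end{tabular}
\end{center}
For $z^-$, note that $z_9$ differs from $u_{n+1}$ by $(0,0,0,-18)$. The value
$z_9$ of the preceding step therefore has coordinates $(0,0,0,-18)$, and $z^-$
is one Euler step from it.

Substitution shows that every $d_i$ has $M_3=M_4$, with the following
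coordinates.
\begin{center}\small
\begin{tabular}{c|cccccccc}
\toprule
 &$d_0$&$d_1$&$d_2$&$d_3$&$d_4$&$d_5$&$d_6$&$d_7$\\
\midrule
$M_1$&0&1&$13/6$&$10/3$&$23/6$&$14/3$&$11/2$&6\\
$M_2$&0&0&$7/2$&$133/12$&$175/12$&$85/4$&30&36\\
$M_3=M_4$&0&0&0&$147/4$&$441/8$&$189/2$&162&216\\
\bottomrule
\end{tabular}
\end{center}
If $k_1,k_2,k_3$ are the three middle knots of $B_i$, the entries in column
$d_i$ are $(k_1+k_2+k_3)/3$, $(k_1k_2+k_1k_3+k_2k_3)/3$ and $k_1k_2k_3$. By
Marsden's identity \cite[Chapter~IX]{deBoor}, these are the B-spline
coefficients of $x$, $x^2$ and $x^3$. Hence $u_{n+\theta}$ has coordinates
$(x,x^2,x^3,x^3)$ with $x=6\theta$.
\end{proof}

\section{Conclusion}

The best SSP coefficient of second-order dense output can be read off from $s$
intervals determined by the Butcher tableau, and polynomial weights always
attain it. In the worst case it equals $\C/\Lambda_\kappa(\C)$, which grows like
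$\sqrt\C$. Nothing is lost for SSPRK$(s,2)$, for SSPRK$(\nu^2,3)$ with
$\nu\le4$, or for SSPRK$(10,4)$. With data from earlier steps and a constant
step size, the two standard fourth-order methods have dense output that retains
both their convergence rate and their SSP coefficient.

Two questions remain open. We have determined $D(s)$ only up to a constant
factor. We have also not found the best third-order coefficient for a general
method when all stages of earlier steps may be used.

\appendix

\section{Some formulae of low degree in Shu--Osher form}

Each formula below has order two and the full SSP coefficient of its method.

\subsection{SSPRK(5,2)}

The cubic formula
\[
  u_{n+\theta}=\beta_0(\theta)\,u_n+4\theta(1-\theta)^2z_1
  +\tfrac83\theta^2(1-\theta)\,z_3+\tfrac45\theta^3z_5
\]
satisfies \eqref{moments}. The remaining coefficient is
\[
  \beta_0(\theta)=(1-\theta)(1-2\theta)^2
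  +\theta\big(1-\tfrac83\theta+\tfrac{28}{15}\theta^2\big),
\]
which is non-negative because the last quadratic has no real zero. Together with
\cite[Theorem~6]{KLJK}, this gives $D(5)=3$.

\subsection{SSPRK(9,3), SSPRK(10,4) and SSPRK(16,3)}

Let $x=\C\theta$. On each interval $[x_0,x_1]$ in the table below, put
$\tau=(x-x_0)/(x_1-x_0)$ and
\[
  u_{n+\theta}=(1-\tau)^2v_0+2\tau(1-\tau)v_1+\tau^2v_2 .
\]
\begin{center}
\begin{tabular}{ccccc}
\toprule
$\C$&$[x_0,x_1]$&$v_0$&$v_1$&$v_2$\\
\midrule
6 or 12&$[0,2]$&$u_n$&$z_1$&$(2z_1+z_4)/3$\\
6&$[2,6]$&$(2z_1+z_4)/3$&$z_4$&$u_{n+1}$\\
12&$[2,6]$&$(2z_1+z_4)/3$&$z_4$&$(3z_4+2z_9)/5$\\
12&$[6,12]$&$(3z_4+2z_9)/5$&$z_9$&$u_{n+1}$\\
\bottomrule
\end{tabular}
\end{center}
In each row, the points of $v_0$, $v_1$ and $v_2$ are $\Gamma(x_0)$,
$((x_0+x_1)/2,\,x_0x_1)$ and $\Gamma(x_1)$. These are the B\'ezier control
points of the parabola over $[x_0,x_1]$, which proves the order.

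\end{document}
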